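\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{The coalescent point process of branching trees as a stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambert and Popovic encoded the genealogy of the standing population of a
branching process by a sequence of point measures, the coalescent point process
with multiplicities. Their main result says that, for a continuous-state
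population discretized at depth $\eps$, this sequence is a Markov chain with an
explicit transition law, and is the scaling limit of its
Bienaym\'e--Galton--Watson (BGW) counterpart.

We give a short proof. The sequence is read off a stack, refilled at each step
from an independent copy of one random measure. In the continuous case, the part
of the stack not yet seen is always a fresh copy of this measure, which gives the
Markov property. A single Poisson approximation then yields both the law of the
continuous genealogy and the scaling limit.

The proof uses no limit theorem for height processes. It also avoids the Markov
property originally claimed for the discrete process, which Blancas and Palau
have shown to fail.
\end{abstract}

\section{Introduction}

When a population is drawn as a planar tree, the genealogy of its living members
is determined by the coalescence times $A_1,A_2,\ldots$ between neighbors. For
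critical birth--death processes and for the Feller diffusion, these times are
independent or form a Poisson point process \cite{AP,P}. Independence is lost in
general, because an ancestor with many surviving daughters produces the same
coalescence time many times.

Lambert and Popovic \cite{LP} dealt with this by attaching to individual $i$ a
point measure $B_i$, which records the coalescence times already met and the
number of times each is still to occur. For a continuous-state branching (CSB)
process they defined a version $(B^\eps_i)$ that ignores coalescences more recent
than $\eps$. They computed its first step, proved that it is a Markov chain, and
obtained it as a limit of BGW genealogies \cite[Theorems 4.1--4.3]{LP}. These
three statements form the main result of \cite{LP}, and they are the ones we
prove here.

The original argument expresses the siblings of a lineage as a functional of a
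random walk, identifies the continuous analogue by excursion calculus, and passes
to the limit with the invariance principle for height processes of \cite{DLG}.
Its last step also relies on \cite[Theorem 2.2]{LP}, which asserts that the
discrete process $(B_i)$ is Markov. Blancas and Palau \cite{BP} found a
counterexample to that assertion, and replaced $(B_i)$ by a vector-valued Markov
chain, also in varying environment. The convergence theorem is nevertheless true,
as we show.

The same genealogy can be read in the direction of time instead of from left to
right. This gives the reduced tree, studied in \cite{FSS} for BGW processes and
in \cite[Section 2.7]{DLG} for L\'evy trees. Foucart, Ma and Mallein \cite{FMM}
derived from flows of subordinators a description by consecutive coalescents,
which are Markov as time runs backwards. We borrow from these works the fact that
a reduced tree is an inhomogeneous branching process, and the rates
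\eqref{eq:nu} below are those of the reduced tree in \cite{DLG}. The chain we
study, however, is indexed by individuals.

Our starting point is the transition rule of \cite[Theorem 2.1]{LP}. We treat it
as a deterministic recursion, a stack, driven by independent copies of a random
measure $\Pi$. Unlike the trees, the recursion makes equal sense when $\Pi$ is
Poissonian. In Section~\ref{sec:stack} we find the conditional law of the part of
the stack that $B_i$ does not record. This proves the Markov property in the
Poisson case, and shows what must be added to $B_i$ in the discrete case.

In Section~\ref{sec:approx} we prove one approximation result for stacks, by the
law of rare events. In Section~\ref{sec:cont} we apply it twice. Applied to a
L\'evy tree observed on a fine grid of levels, it identifies $(B^\eps_i)$.
Applied to BGW trees, it gives the invariance principle. Beyond their
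construction, all we use about L\'evy trees is the branching property and the law
of the local time at one level. No result of \cite{LP} is assumed. The
convergence of the great-aunt measure \cite[Theorem 3.4]{LP}, which is the main
tool there, is not needed and is not reproved.

\section{The stack and the coalescent point process}\label{sec:stack}

\subsection{The stack}

A \emph{point measure} is an integer-valued measure on $(0,\infty)$ that is
finite on bounded sets. Points of $(0,\infty)$ are called \emph{depths}. For a
point measure $b$, let $\s(b)$ be the smallest point of its support and let
$b^*:=b-\delta_{\s(b)}$, with the conventions $\s(0)=\infty$ and
$\delta_\infty=0$. The \emph{first atom} of $b$ is the pair
$(\s(b),b(\{\s(b)\}))$. We write $b|_{<a}$ for the restriction of $b$ to $(0,a)$,
and similarly for other inequalities.

Given point measures $\Pi_1,\Pi_2,\ldots$, set $D_0=B_0=0$, $A_i:=\s(D_i)$, and
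\begin{align}
D_{i+1}&:=D_i^*+\Pi_{i+1}|_{<A_i},\label{eq:D}\\
B_{i+1}&:=B_i^*+\ind{A_{i+1}<\s(B_i^*)}\,D_{i+1}(\{A_{i+1}\})\,\delta_{A_{i+1}}.
\label{eq:B}
\end{align}
Thus one unit of mass is removed from the top of the stack $D_i$, and the
smaller depths are refilled. An atom enters $B$ when it reaches the top. If the
$\Pi_i$ are independent copies of a random measure $\Pi$, we call
$(A_i,B_i,D_i)$ the \emph{stack driven by} $\Pi$. We will use two deterministic
facts.

\begin{itemize}
\item[(S1)] $B_i$ consists of whole atoms of $D_i$, the first one among them, so
that $\s(B_i)=A_i$. Also, $B_i^*$ consists of whole atoms of $D_{i+1}$.
\item[(S2)] The recursions commute with restricting all measures to $(0,M)$ or to
$(0,M]$. Up to step $k$, they also commute with any map of the depths that is
strictly increasing on the union of the supports of $\Pi_1,\ldots,\Pi_k$.
\end{itemize}
Fact (S2) is immediate, and (S1) follows by induction. Indeed, $B_i^*$ lives on
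$[A_i,\infty)$, where $D_{i+1}=D_i^*$, and \eqref{eq:B} adds the first atom of
$D_{i+1}$ exactly when it is missing from $B_i^*$.

\subsection{The Markov property}

We consider driving measures of two types. In the \emph{discrete case},
$\Pi=\sum_j\zeta_j\delta_{t_j}$, with deterministic depths $t_j$ and independent
$\zeta_j$. In the \emph{Poisson case}, $\Pi=\sum n\delta_x$, where the sum runs
over the points $(x,n)$ of a Poisson process on $(0,\infty)\times\NN$ whose
intensity is diffuse in $x$. Both types have the following elementary property,
and keep it if a fixed finite set of depths is deleted.

\begin{itemize}
\item[(M)] Let $a\in(0,\infty]$ and $S:=\s(\Pi)\wedge a$. Given $\Pi|_{\le S}$,
the measure $\Pi|_{>S}$ is distributed as an independent copy of $\Pi$ restricted
to $(S,\infty)$.
\end{itemize}
Define finite sets by $E_0:=\varnothing$ and
$E_{k+1}:=\{A_{k+1}\}\cup(E_k\cap(A_{k+1},\infty))$. By (S1), $E_k$ is a function
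of $B_0,\ldots,B_k$.

\begin{theorem}\label{thm:markov}
Given $B_0,\ldots,B_k$, the measure $B_{k+1}$ is distributed as
\begin{equation}\label{eq:kernel}
B_k^*+\ind{A<\s(B_k^*)}\,N\delta_A,
\end{equation}
where $(A,N)$ is the first atom of an independent copy of $\Pi$ from which the
depths in $E_k$ are deleted. In particular, $(B_k,E_k)$ is a Markov chain. In the
Poisson case the deletion a.s.\ has no effect, so $(B_k)$ is itself a Markov
chain.
\end{theorem}

\begin{proof}
Let $U_k:=D_{k+1}-B_k^*$ be the unseen part of the stack, and let $(A,N)$ be its
first atom. By (S1), $U_k$ and $B_k^*$ have disjoint supports. Hence
$A_{k+1}=A\wedge\s(B_k^*)$, and $B_{k+1}=B_k^*+U_k|_{\le A_{k+1}}$, which is
\eqref{eq:kernel}. It therefore suffices to show that, given $B_0,\ldots,B_k$,
the measure $U_k$ is a copy of $\Pi$ with $E_k$ deleted.

This is true for $U_0=\Pi_1$. Assume it for $k$. By \eqref{eq:D},
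\[
U_{k+1}=\Pi_{k+2}|_{<A_{k+1}}+D_{k+1}-B_{k+1}
=\Pi_{k+2}|_{<A_{k+1}}+U_k|_{>A_{k+1}}.
\]
Conditioning further on $B_{k+1}$ amounts to conditioning on
$U_k|_{\le A_{k+1}}$. By (M), the last term is then a copy of $\Pi$ restricted to
$(A_{k+1},\infty)\setminus E_k$. The measure $\Pi_{k+2}$ is independent of all
this. So $U_{k+1}$ is a copy of $\Pi$ with $E_{k+1}$ deleted.
\end{proof}

\subsection{The discrete model}

Let $0\le t_0<\cdots<t_m$ and $\Pi=\sum_{j=1}^m\zeta_j\delta_{t_j}$, with
independent $\zeta_j$. A \emph{$\Pi$-tree} is a planar tree with root at depth
$t_m$ and leaves at depth $t_0$, in which each vertex at depth $t_j$, $j\ge1$,
independently has a number of daughters at depth $t_{j-1}$ distributed as
$1+\zeta_j$.

\begin{lemma}\label{lem:tree}
In an infinite row of independent $\Pi$-trees, number the leaves from left to
right. Let $D_i(\{t_j\})$ count the daughters of the ancestor of leaf $i$ at
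depth $t_j$ that lie to the right of the lineage of $i$. Then $(D_i)$ has the law
of the stack driven by $\Pi$, and $\s(D_i)$ is the depth of the most recent
common ancestor of leaves $i$ and $i+1$ (infinite if there is none).
\end{lemma}

\begin{proof}
Take independent copies $\Pi_i$ of $\Pi$ and grow the forest in depth-first
order. Give $1+\Pi_i(\{t_j\})$ daughters to a vertex at depth $t_j$ that is
reached after exactly $i-1$ leaves. Each variable $\Pi_i(\{t_j\})$ is used at
most once, and the next one to be used is determined by those used before. So the
forest has the required law.

From leaf $i$, the search goes back to the nearest ancestor with an unvisited
daughter, which is at depth $\s(D_i)$, and uses up one such daughter. If $D_i=0$,
it starts a new tree instead. It then follows first daughters to leaf $i+1$,
meeting one new vertex at each smaller depth. This is \eqref{eq:D}.
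\end{proof}

In the model of \cite{LP}, each generation $-n$, $n\ge0$, is a copy of $\NN$.
Individuals have i.i.d.\ offspring numbers distributed as $\xi$, with
$\PP(\xi=0)<1$, and daughters are numbered in the order of their mothers. Call an
individual \emph{surviving} if she has descendants in generation $0$. Let $A_i$
be the coalescence time of individuals $i$ and $i+1$ of generation $0$. Let
$D_i(\{n\})$ count the surviving daughters of the ancestor of $i$ in generation
$-n$ that lie to the right of the lineage of $i$.

Let $f$ be the generating function of $\xi$, $f_n$ its $n$th iterate, and
$q_n:=1-f_n(0)$. Each daughter of an individual of generation $-n$ survives with
probability $q_{n-1}$. So the number of surviving daughters, given that it is
positive, is distributed as $1+\zeta'_n$, where
\begin{equation}\label{eq:zeta}
\EE z^{1+\zeta'_n}=1-\frac{1-f(1-(1-z)q_{n-1})}{q_n}.
\end{equation}
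Set $\Pi^\xi:=\sum_{n\ge1}\zeta'_n\delta_n$, with independent $\zeta'_n$. We
first recover \cite[Theorem 2.1]{LP}.

\begin{theorem}\label{thm:discrete}
The sequence $(A_i,D_i)$ has the law of the stack driven by $\Pi^\xi$. In
particular, $\PP(A_1>n)=f_n'(0)/q_n$.
\end{theorem}

\begin{proof}
The individuals of generation $-m$ found independent BGW trees. Erase all
individuals who do not survive. Given their number, the surviving daughters of an
individual found independent trees conditioned on survival. What remains is
therefore a row of independent $\Pi^\xi|_{\le m}$-trees. Apply
Lemma~\ref{lem:tree} and (S2), for every $m$. Finally, multiply the identities
$\PP(\zeta'_k=0)=f'(f_{k-1}(0))q_{k-1}/q_k$ over $k\le n$.
\end{proof}

The \emph{coalescent point process with multiplicities} is the sequence $(B_i)$
given by \eqref{eq:B}. The definition in \cite{LP} also requires
$A_{i+1}\ne A_i$ for an atom to be added. This is automatic, since
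$A_{i+1}=A_i$ forces $\s(B_i^*)=A_{i+1}$ by (S1).

\begin{rem}
Theorem~\ref{thm:markov} is a corrected form of \cite[Theorem 2.2]{LP}; the first
counterexample and correction are due to \cite{BP}. To see that $E_k$ is needed,
let the law of $\xi$ have support $\{0,1,2\}$, so that $B_i=\delta_{A_i}$. After
$(A_1,A_2)=(2,1)$ we have $E_2=\{1,2\}$, and $A_3=2$ is impossible. After
$(A_1,A_2)=(3,1)$, it has probability $\PP(\zeta'_2=1)>0$.
\end{rem}

\section{From discrete to continuous: Rare branch points}\label{sec:approx}

\subsection{A continuous version of the driving measure}

Fix $\eps>0$ and a branching mechanism
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}
\bigl(e^{-\lambda r}-1+\lambda r\ind{r<1}\bigr)\Lambda(dr),
\]
where $\beta\ge0$ and $\int(1\wedge r^2)\Lambda(dr)<\infty$. As in \cite{LP}, we
assume that $\eta:=\sup\{\lambda\ge0:\psi(\lambda)\le0\}$ is finite and that
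$\int^\infty d\lambda/\psi(\lambda)<\infty$. For $\lambda>0$, let $u_t(\lambda)$
solve $\partial_tu=-\psi(u)$ with $u_0=\lambda$. As $\lambda\to\infty$, it
increases to a limit $v(t)\in(\eta,\infty)$, which satisfies $v'=-\psi(v)$ and
$u_t(v(s))=v(t+s)$. For $x\ge\eps$ and $n\ge1$, set
\begin{equation}\label{eq:nu}
\nu_n(x):=\beta v(x)\ind{n=1}+v(x)^n\int_{(0,\infty)}
e^{-v(x)r}\frac{r^{n+1}}{(n+1)!}\,\Lambda(dr).
\end{equation}
Let $\Pi^\psi$ be the driving measure of Poisson type with intensity
$\nu_n(x)\,dx$ on $(\eps,\infty)\times\NN$.

For $0<z<1$, and with $v=v(x)$, we have
\begin{equation}\label{eq:Phi}
\sum_{n\ge1}\nu_n(x)(1-z^n)=\frac{(1-z)\psi(v)-\psi((1-z)v)}{zv}.
\end{equation}
Indeed, the right side is linear in $\psi$. It equals $0$ for $\lambda$, it
equals $v(1-z)$ for $\lambda^2$, and it equals
$e^{-vr}\sum_n v^nr^{n+1}(1-z^n)/(n+1)!$ for $e^{-\lambda r}-1$. Put
$\tilde\psi(\lambda):=\psi(\lambda)/\lambda$. Letting $z\to0$ gives
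\[
\sum_{n\ge1}\nu_n(x)=\psi'(v)-\tilde\psi(v)=-\frac{d}{dx}\log\tilde\psi(v(x)).
\]
So $\Pi^\psi$ is finite on bounded sets, and its first atom $(A,N)$ satisfies,
for $x\ge\eps$,
\begin{equation}\label{eq:first}
\PP(A>x)=\frac{\tilde\psi(v(x))}{\tilde\psi(v(\eps))},\qquad
\PP(A\in dx,\,N=n)=\PP(A>x)\,\nu_n(x)\,dx.
\end{equation}

\subsection{Convergence of the stack}

For each $p$, take a grid $t_j=t_0+jh$, where $\eps-h\le t_0\le\eps$ and
$h\to0$ as $p\to\infty$. Let $\Pi^p=\sum_{j\ge1}\zeta_j\delta_{t_j}$, where the
$\zeta_j$ are independent and
\begin{equation}\label{eq:form}
\EE z^{1+\zeta_j}=1-\frac{F_p((1-z)w_j)}{F_p(w_j)},\qquad 0<z<1,
\end{equation}
for some function $F_p$ and some numbers $w_j>0$. The dependence of $h$, $t_j$,
$\zeta_j$ and $w_j$ on $p$ is left implicit. To \emph{round} a depth is to move
it to the smallest grid point not less than it.

\begin{prop}\label{prop:approx}
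Assume that, as $p\to\infty$,
\begin{itemize}
\item[\rm(a)] $(\lambda-F_p(\lambda))/h\to\psi(\lambda)$, locally uniformly on
$(0,\infty)$;
\item[\rm(b)] $w_j\to v(x)$ whenever $j=j(p)\ge1$ and $t_j\to x\in[\eps,\infty)$.
\end{itemize}
Fix $k$, and let $M=M(p)$ be a bounded sequence of grid points. The stacks driven
by $\Pi^p$ and $\Pi^\psi$ can be coupled so that, with probability tending to
$1$, for all $i\le k$ the measures $D^p_i|_{\le M}$ and $B^p_i|_{\le M}$ are
obtained from $D_i|_{\le M}$ and $B_i|_{\le M}$ by rounding.
\end{prop}

\begin{proof}
Let $\hat\zeta_j:=\Pi^\psi((t_{j-1},t_j])$; these variables are independent.
Suppose that $t_j\to x$. By \eqref{eq:form}, (a), (b) and \eqref{eq:Phi},
\[
\frac{1-\EE z^{\zeta_j}}{h}
=\frac{F_p((1-z)w_j)-(1-z)F_p(w_j)}{hzF_p(w_j)}
\longrightarrow\sum_{n\ge1}\nu_n(x)(1-z^n).
\]
If $j\ge2$, the same limit holds for $\hat\zeta_j$, by the exponential formula
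for Poisson processes. Let $Y$ be either variable. Since
\[
(1-z)\PP(Y>0)\le1-\EE z^Y\le\PP(Y>0),
\]
taking $z$ small shows that $h^{-1}\PP(Y>0)\to\sum_n\nu_n(x)$. Subtracting the
previous limit, we get $\sum_{n\ge1}h^{-1}\PP(Y=n)z^n\to\sum_n\nu_n(x)z^n$. By
the continuity theorem for generating functions and Scheff\'e's lemma,
$(h^{-1}\PP(Y=n))_{n\ge1}$ converges to $(\nu_n(x))_{n\ge1}$ in $\ell^1$.

So the total variation distance between $\zeta_j$ and $\hat\zeta_j$ is $o(h)$.
As this holds along every convergent sequence $t_j$, it holds uniformly over
$j\ge2$ with $t_j\le M$. For $j=1$, both variables vanish with probability
$1-O(h)$. There are $O(1/h)$ grid points up to $M$. Coupling them one by one, we
can make $\Pi^p_i|_{\le M}$ equal to the rounding of $\Pi^\psi_i|_{\le M}$ for
all $i\le k$, with probability tending to $1$. Also with probability tending to
$1$, rounding is strictly increasing on the finitely many atoms of these $k$
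Poisson measures. Conclude by (S2).
\end{proof}

\section{The continuous case}\label{sec:cont}

\subsection{Definition of the genealogy}

We recall the definitions of \cite{LP}, first for $\eta=0$. Let $X$ be the L\'evy
process with $\EE e^{-\lambda X_t}=e^{t\psi(\lambda)}$, let $I$ be its running
infimum, and let $H$ be its height process \cite{LGLJ,DLG}, which is continuous.
The excursions of $H$ away from $0$, indexed by the local time $-I$, form a
Poisson process. We call its characteristic measure $\bN$. Independently, let
$\rho^0(dx):=\beta\,dx+\sum r\delta_t(dx)$, where the sum runs over the points
$(t,r)$ of a Poisson process with intensity $dt\,\pi^{(t)}(dr)$, and
\[
\pi^{(t)}(dr):=e^{v(t)r}\biggl(\int_{(r,\infty)}e^{-v(t)y}\Lambda(dy)\biggr)dr.
\]
Let $L^0$ be the right inverse of $x\mapsto\rho^0([0,x])$, so that $L^0$ maps
Lebesgue measure to $\rho^0$. The genealogy is coded by
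\[
H^\star_t:=H_t-L^0(-I_t).
\]
In words, $H^\star$ descends an infinite spine, and inserts at depth $L^0(\ell)$
the excursion with local time $\ell$. The present is level $0$.

Set $T_0:=0$. For $i\ge1$, let $S_i$ be the first time after $T_{i-1}$ at which
$H^\star=-\eps$, and $T_i$ the first time after $S_i$ at which $H^\star=0$. Let
$A^\eps_i$ be minus the infimum of $H^\star$ between $T_{i-1}$ and $T_i$. In the
subcritical case, $H^\star$ eventually fails to return to $0$. Then
$A^\eps_i=\infty$ marks the end of a family, and the sequence is continued with
an independent copy of $H^\star$. For $i\le k$, put
$N^\eps_{ik}:=\#\{j\ge k:A^\eps_j=A^\eps_i\}$ and $N^\eps_1:=N^\eps_{11}$.
Finally, $B^\eps_0:=0$ and
\begin{equation}\label{eq:Beps}
B^\eps_k:=\sum_{i\le k}N^\eps_{ik}\,\delta_{A^\eps_i}\,
\ind{A^\eps_i<A^\eps_{i'}\text{ for all }i'<i\text{ with }N^\eps_{i'k}\ne0},
\end{equation}
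where, as before, infinite depths carry no mass.

\subsection{The supercritical case and the branching property}

When $\eta>0$, the subtrees on the spine are supercritical L\'evy trees, of which
only the part below the present matters. A construction of these trees by
reflection is sketched in \cite[Section 4.2]{LP}. We use instead the construction
by change of measure of Abraham and Delmas \cite{AD}, which lets us treat all
cases together.

Let $\bN^\circ$ be the excursion measure for the (sub)critical mechanism
$\psi(\eta+\cdot)$, and let $Z_a$ be the total local time of the excursion $e$ at
level $a$. The $\psi$-tree cut at height $a$ is coded by the part of $e$ below
$a$ under
\[
\bN_a:=e^{\eta Z_a}\,\bN^\circ.
\]
Accordingly, given $\rho^0$, the excursions inserted in $H^\star$ form a Poisson
process with intensity $d\ell\,\bN_{L^0(\ell)}(de)$. For $\eta=0$ this is the
previous definition.

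\begin{rem}
To define $H^\star$ we need the CSB process not to explode, that is,
$u_a(0+)=0$. This is automatic when $\eta=0$. It is also implicit in
\cite[Section 4.2]{LP}, where all the mass below a given height has to be
explored. We assume it whenever $H^\star$ appears. Sections~\ref{sec:stack},
\ref{sec:approx} and~\ref{sec:conv} do not require it.
\end{rem}

Say that $e$ \emph{reaches} $a$ if $\sup e\ge a$; a.e., this is the same as
$Z_a>0$. We use two basic facts about (sub)critical height processes; see
\cite[Proposition 1.3.1 and Section 1.4]{DLG} and \cite[Corollary 3.2]{DLG2}.

\begin{itemize}
\item[(L1)] $\bN^\circ(1-e^{-\lambda Z_a})=u_a(\eta+\lambda)-\eta$ for
$\lambda>0$. In particular, $\bN^\circ(\sup e\ge a)=v(a)-\eta$.
\item[(L2)] Under $\bN^\circ(\cdot\mid\sup e\ge a)$ and given $Z_a$, the
excursions of $e$ above level $a$, indexed by local time at $a$, form a Poisson
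process with intensity $d\ell\,\bN^\circ(de)$ on $[0,Z_a]$.
\end{itemize}
Write $u_a(\lambda)=\int(1-e^{-\lambda r})\mu_a(dr)$ in L\'evy--Khinchin form,
where $\mu_a$ has mass $v(a)$. Since $u_a(\eta)=\eta$, (L1) says that the law of
$Z_a$ on $(0,\infty)$ under $\bN^\circ$ is $e^{-\eta r}\mu_a(dr)$. Under $\bN_a$
it is therefore $\mu_a$, so
\begin{equation}\label{eq:Na}
\bN_a(1-e^{-\lambda Z_a})=u_a(\lambda),\qquad \bN_a(\sup e\ge a)=v(a).
\end{equation}
Let $\bQ_a:=\bN_a(\cdot\mid\sup e\ge a)$. The next lemma is the usual thinning
computation for reduced trees; compare \cite[Section 2.7]{DLG}.

\begin{lemma}\label{lem:branch}
Let $0<s<t$. Under $\bQ_t$, let $e_1,\ldots,e_K$ be the excursions of $e$ above
level $t-s$ that reach level $t$, in order and shifted to start from $0$. Given
$K$, they are independent with law $\bQ_s$, and
\[
\bQ_t(z^K)=1-\frac{u_{t-s}((1-z)v(s))}{v(t)}.
\]
\end{lemma}

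\begin{proof}
Put $a:=t-s$. Under $\bN^\circ$ and given $Z_a$, the number $K$ is Poisson with
mean $(v(s)-\eta)Z_a$. Since $Z_t=\sum_lZ_s(e_l)$, the weight $e^{\eta Z_t}$
factorizes over the $e_l$. So (L2) gives, for $k\ge1$,
\[
\bN_t(K=k,\,de_1,\ldots,de_k)
=\bN^\circ\biggl(e^{-(v(s)-\eta)Z_a}\frac{Z_a^k}{k!}\biggr)
\prod_{l=1}^kv(s)\bQ_s(de_l).
\]
This proves the first claim. Multiplying by $z^k$ and summing over $k\ge1$, we
get from \eqref{eq:Na}
\[
v(t)\bQ_t(z^K)=\bN_a\bigl(e^{-(1-z)v(s)Z_a}-e^{-v(s)Z_a}\bigr)
=v(t)-u_a((1-z)v(s)).\qedhere
\]
\end{proof}

\subsection{Law of the process with multiplicities}

The following statement contains \cite[Theorems 4.1 and 4.2]{LP}.

\begin{theorem}\label{thm:law}
The sequence $(A^\eps_k,B^\eps_k)$ has the law of the sequence $(A_k,B_k)$ of the
stack driven by $\Pi^\psi$. In particular, $A^\eps_k=\s(B^\eps_k)$, the law of
$(A^\eps_1,N^\eps_1)$ is given by \eqref{eq:nu} and \eqref{eq:first}, and
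$(B^\eps_k)$ is a Markov chain started at $0$. From the state $b$ it moves to
\[
b^*+N\delta_A\quad\text{if }A<\s(b^*),\qquad\text{and to }b^*\quad\text{otherwise},
\]
where $(A,N)$ is distributed as $(A^\eps_1,N^\eps_1)$.
\end{theorem}

\begin{proof}
The particular statements follow from the first one, by (S1) and
Theorem~\ref{thm:markov}.

\emph{One subtree.} Let $x>\eps$ and let $e$ reach $x$. By continuity, finitely
many excursions of $e$ above level $x-\eps$ reach $x$. Let $c_x(e)$ be the list
of the numbers $x-\inf e$, where the infimum is taken between two consecutive
such excursions. Let $\mathcal C_x$ be the law of the list $(A_1,A_2,\ldots)$ of
the stack, stopped just before its first term in $[x,\infty]$. We claim that
$c_x(e)$ has law $\mathcal C_x$ under $\bQ_x$.

Take $h=(x-\eps)/p$ and $t_j=\eps+jh$. Form a planar tree whose vertices at depth
$t_j$, $0\le j\le p$, are the excursions of $e$ above level $x-t_j$ that reach
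$x$, with ancestry given by inclusion. By Lemma~\ref{lem:branch}, applied from
the root onwards, this is a $\Pi^p|_{\le x}$-tree, where \eqref{eq:form} holds
with
\[
F_p=u_h,\qquad w_j=v(t_{j-1}).
\]
Conditions (a) and (b) are clear. The coalescence depths of consecutive leaves
are within $h$ of the entries of $c_x(e)$. By Lemma~\ref{lem:tree}, they are
distributed as $(A^p_1,A^p_2,\ldots)$ stopped just before its first term above
$x$. Pad finite lists with $\infty$, and apply Proposition~\ref{prop:approx} with
$M=x$ to the first $k$ entries. Since $\Pi^\psi$ a.s.\ has no atom at $x$, the
claim follows as $p\to\infty$. In particular, $\mathcal C_x$ is carried by finite
lists.

\emph{The spine.} Let $e_1,e_2,\ldots$ be the successive excursions of $H^\star$
that are inserted deeper than $\eps$ and attain the present. Let
$x_1\le x_2\le\cdots$ be their depths. Given $\rho^0$, these depths form a
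Poisson process with intensity $v(x)\rho^0(dx)$, by \eqref{eq:Na}. Given the
depths, the $e_l$ are independent with laws $\bQ_{x_l}$. By the marking theorem,
the pairs $(x,n)$ such that exactly $n\ge1$ of the $x_l$ equal $x$ form a Poisson
process with intensity
\[
\beta v(x)\ind{n=1}+\int\pi^{(x)}(dr)\,e^{-rv(x)}\frac{(rv(x))^n}{n!}=\nu_n(x),
\]
where the equality is Fubini's theorem. So $\sum_l\delta_{x_l}$ is a copy of
$\Pi^\psi$. By definition, $(A^\eps_i)$ is the concatenation
\begin{equation}\label{eq:concat}
x_1,\ c_{x_1}(e_1),\ x_2,\ c_{x_2}(e_2),\ \ldots
\end{equation}
If there are finitely many $x_l$, it is followed by $\infty$ and by an
independent copy of the whole sequence.

The stack decomposes in the same way. Write $\Pi_1=\sum_l\delta_{x_l}$, and
suppose that $D_i=\sum_{l'\ge l}\delta_{x_{l'}}$, as is the case for $i=l=1$.
Then $A_i=x_l$. By \eqref{eq:D}, the restrictions $D_{i+n}|_{<x_l}$, $n\ge1$,
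form a new stack, driven by the unused measures $\Pi_{i+n}|_{<x_l}$. Until this
new stack is first empty, the rest of $D$ stays equal to $D_i^*$. Meanwhile the
$A$'s run through an independent finite list with law $\mathcal C_{x_l}$, by
(S2). At the next step $D$ equals $\sum_{l'>l}\delta_{x_{l'}}$. If this is zero,
then $A=\infty$ and the stack starts afresh. Comparing with \eqref{eq:concat}, we
see that $(A^\eps_i)$ and $(A_i)$ have the same law.

\emph{The multiplicities.} We may now take $A^\eps_i=A_i$, and it remains to see
that \eqref{eq:Beps} equals $B_k$. The last argument, with $D_k$ in place of
$\Pi_1$, shows that every unit of mass in $D_k$ is eventually removed. The
$\Pi_i$ a.s.\ have disjoint supports, so no depth is ever refilled. Hence
$N^\eps_{ik}=D_k(\{A_i\})$ whenever $A_i<\infty$, and $B_k$ is the restriction of
$D_k$ to $\{A_1,\ldots,A_k\}$. If $i'<i\le k$ and $N^\eps_{i'k}\ne0$, then
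$A_{i'}$ is infinite or an atom of $D_i$, so $A_i\le A_{i'}$. Thus the indicator
in \eqref{eq:Beps} only prevents a depth from being counted twice, and
$B^\eps_k=B_k$.
\end{proof}

\subsection{Convergence of the process with multiplicities}\label{sec:conv}

Let $\gamma_p\to\infty$. Let $\xi_p$ be offspring variables with generating
functions $f^{(p)}$, and let $W^{(p)}$ be the random walk with steps distributed
as $\xi_p-1$. The standing assumptions of \cite[Sections 3.4 and 4.4]{LP} are the
following.
\begin{itemize}
\item[(H1)] $p^{-1}W^{(p)}_{[p\gamma_p]}$ converges in law to $X_1$, where
$\EE e^{-\lambda X_1}=e^{\psi(\lambda)}$.
\item[(H2)] $\liminf_pf^{(p)}_{[\delta\gamma_p]}(0)^p>0$ for every $\delta>0$.
\end{itemize}
Assumption (H1) is Grimvall's condition \cite{Gr} for the rescaled BGW processes
to converge to the CSB process.

In the discrete model with offspring $\xi_p$, let $\tau_0:=0$, and let
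$\tau_1<\tau_2<\cdots$ be the indices $i\ge1$ with $\s(B_i)\ge\gamma_p\eps$. Set
$B^{p,\eps}_i:=B_{\tau_i}$, and let $\mathcal R^p$ divide all depths by
$\gamma_p$. The following is \cite[Theorem 4.3]{LP}.

\begin{theorem}\label{thm:conv}
Under {\rm(H1)} and {\rm(H2)}, the sequence
$(\mathcal R^p(B^{p,\eps}_i);i\ge0)$ converges in distribution, for the product
of the vague topologies on $[0,\infty)$, to the Markov chain with the transition
law of Theorem~\ref{thm:law}, started at $0$.
\end{theorem}

\begin{proof}
Let $m:=\lceil\gamma_p\eps\rceil$. Individual $\tau_i$ is the last descendant of
the $i$th surviving individual of generation $-(m-1)$. So $D_{\tau_i}$ is the
measure of Lemma~\ref{lem:tree} for the surviving forest stopped at that
generation. As in Theorem~\ref{thm:discrete}, $(D_{\tau_i})$ is the stack driven
by $\Pi^{\xi_p}|_{\ge m}$. The steps strictly between $\tau_i$ and $\tau_{i+1}$
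only affect depths smaller than $m$, so $B^*_{\tau_{i+1}-1}=B^*_{\tau_i}$. Hence
\eqref{eq:B} also holds along the $\tau_i$.

After rescaling, the driving measure lives on the grid $t_j=(m-1+j)h$, with
$h=1/\gamma_p$. By \eqref{eq:zeta}, it has the form \eqref{eq:form} with
\[
F_p(\lambda)=p\bigl(1-f^{(p)}(1-\lambda/p)\bigr),\qquad w_j=V_p(m-2+j),
\]
where $V_p(n):=p(1-f^{(p)}_n(0))=F_p^{\circ n}(p)$. We check (a) and (b) by
classical arguments.

For (a), let $Y_p:=(\xi_p-1)/p$. By the convergence criterion for i.i.d.\ arrays
\cite[Corollary 15.16]{K}, (H1) means that the tails and the truncated first two
moments of $p\gamma_p\PP(Y_p\in\cdot)$ converge to the corresponding
characteristics of $X_1$. As $Y_p\ge-1$, and $y\mapsto e^{-\lambda y}$ is smooth
and bounded on $[-1,\infty)$, it follows that
$p\gamma_p\EE(e^{-\lambda Y_p}-1)\to\psi(\lambda)$. By convexity, this is locally
uniform in $\lambda>0$. Now (a) follows from the identity
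\[
p\gamma_p\EE(e^{-\lambda Y_p}-1)=e^{\lambda/p}\,\frac{\lambda_p-F_p(\lambda_p)}{h},
\qquad \lambda_p:=p(1-e^{-\lambda/p}).
\]

For (b), note that (a) makes the iteration of $F_p$ a consistent Euler scheme for
$\partial_tu=-\psi(u)$, and that $\psi$ is locally Lipschitz on $(0,\infty)$. By
Gronwall's lemma, $F_p^{\circ n}(\lambda)\to u_x(\lambda)$ for $\lambda>\eta$
whenever $nh\to x$. Let $nh\to x>0$. Since $F_p$ is nondecreasing,
$\liminf V_p(n)\ge u_x(\lambda)$ for every $\lambda>\eta$, so
$\liminf V_p(n)\ge v(x)$. Next let $0<\delta<x$. By (H2) and the bound
$(1-V/p)^p\le e^{-V}$, there is $C>\eta$ with $V_p([\delta\gamma_p])\le C$ for
large $p$. Therefore $\limsup V_p(n)\le u_{x-\delta}(C)\le v(x-\delta)$. Letting
$\delta\to0$ gives (b).

Finally, let $g_1,\ldots,g_k$ be continuous with compact support, and apply
Proposition~\ref{prop:approx} with $M$ beyond these supports. Rounding moves
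depths by at most $h$. So the integrals
$\langle\mathcal R^p(B^{p,\eps}_i),g_i\rangle$, $i\le k$, converge jointly in law
to $\langle B_i,g_i\rangle$, where $(B_i)$ belongs to the stack driven by
$\Pi^\psi$. This is the asserted convergence, and Theorem~\ref{thm:markov}
together with \eqref{eq:first} identifies the limit.
\end{proof}

\end{document}
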